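\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the single-operator formula\\[4pt]
for $\mathfrak{gl}_3$-invariant Bethe vectors}

\vspace{8mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
Liashyk and Slavnov proved that, in a class of $\mathfrak{gl}_3$-invariant integrable models,
repeated action of Sklyanin's $B$-operator on the pseudovacuum produces semi-on-shell Bethe vectors.
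We give a short proof of their theorem, including its explicit formulas and normalization.
The proof rests on one binomial formula, familiar from the $\mathfrak{gl}_2$ two-site model.
This formula expands a product of $B$-operators before it is applied to any state.
\end{abstract}

\section{Introduction\label{S-I}}

In the nested algebraic Bethe ansatz (NABA) \cite{KulR83}, an eigenvector of a
$\mathfrak{gl}_3$-invariant transfer matrix is built from three creation operators and two sets of
parameters. Gromov, Levkovich-Maslyuk, and Sizov \cite{GroLMS17} conjectured that for spin chains one
operator and one set suffice. They took the operator introduced by Sklyanin \cite{Skl92} for the
separation of variables,
\begin{equation}\label{Bg}
B^g(u)=T_{13}(u)M_1(u)+T_{23}(u)M_2(u),
\end{equation}
where $T(u)$ is a suitably twisted monodromy matrix and
\begin{equation}\label{Mk}
M_k(u)=T_{1k}(u-c)T_{23}(u)-T_{2k}(u-c)T_{13}(u),\qquad k=1,2,
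\end{equation}
are two of its quantum minors. The conjectured eigenvectors are $B^g(u_1)\cdots B^g(u_a)\vac$.

Liashyk and Slavnov \cite{LiaS18} proved this for a minimal twist, and in a stronger form. Their theorem
allows an arbitrary vacuum eigenvalue of $T_{11}(u)$. It identifies $B^g(u_1)\cdots B^g(u_a)\vac$ with
an explicit multiple of a Bethe vector as soon as the first of the two families of Bethe equations holds.
Their proof computes the action of $B^g$ on a general Bethe vector and then proceeds by induction. It
needs the action formulas of \cite{BelPRS13} for six entries of $T(u)$, as well as a correspondence between
the Bethe vectors of $T(u)$ and those of its quantum comatrix.

A second proof of the conjecture is due to Ryan and Volin \cite{RyaV19}, who developed an idea of
Maillet and Niccoli \cite{MaiN18}; see the review \cite{Lev25}. It constructs a basis of the space of
states from fused transfer matrices and shows that this basis diagonalizes $B^g$. That approach works for
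every $\mathfrak{gl}_N$. However, it concerns eigenvectors of finite spin chains, whereas the theorem of
\cite{LiaS18} is independent of the representation and is not restricted to eigenvectors.

Here we prove the full theorem of \cite{LiaS18} without action formulas, the comatrix correspondence,
or separated variables. The two entries and the two minors in \eqref{Bg} form mutually commuting
pairs with $\mathfrak{gl}_2$ exchange relations. Sklyanin noticed this and used it to show that
$[B^g(u),B^g(v)]=0$ \cite[Proposition~1]{Skl92}. Our observation is that the same fact makes $B^g$ behave
as the creation operator of the two-site model of Izergin and Korepin \cite{IzeK84}. Their
expansion, in operator form, therefore applies to $B^g(u_1)\cdots B^g(u_a)$, and each of its terms can be
evaluated on $\vac$ at once. The same expansion also gives the only summation identity that we need.

Sections~\ref{S-BN} and~\ref{S-SM} fix the definitions and the class of models, and
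section~\ref{S-MR} states the theorem. The binomial formula is derived in section~\ref{S-BF} and applied in
sections~\ref{S-P1} and~\ref{S-P2}. Appendix~\ref{A-DW} proves the summation identity. For completeness,
appendix~\ref{A-QM} rederives the standard properties of quantum minors that we use.

\section{Basic notions of NABA\label{S-BN}}

Fix a constant $c\ne0$ and put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad R(u,v)=\mathbf{I}+g(u,v)\mathbf{P},
\end{equation}
where $\mathbf{P}$ permutes two tensor factors. A monodromy matrix is a $3\times3$ matrix $T(u)$ of
operators such that $R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v)$. In components this $RTT$-relation
reads
\begin{equation}\label{RTT}
[T_{ij}(u),T_{kl}(v)]=g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr).
\end{equation}
As usual, operators depend meromorphically on their arguments. An identity proved for generic
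arguments thus holds wherever both of its sides are defined.

\subsection{Notation}

We follow the conventions of \cite{LiaS18}. A bar marks a set of variables, and $\bu_j=\bu\setminus u_j$.
A set in the argument of $f$, $g$, a vacuum eigenvalue, or a commuting family of operators stands for the
product over this set. For instance, $f(\bv,\bu)=\prod_{v\in\bv}\prod_{u\in\bu}f(v,u)$. Empty products equal $1$.
A sum over $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ runs over all ways to split $\bu$ into two labeled,
possibly empty, subsets, and similarly for three subsets.

\subsection{Exchange relations and quantum minors}

We call $(x_1(u),x_2(u))$ a {\it column pair}, and $(y_1(u),y_2(u))$ a {\it row pair}, if, respectively,
\begin{align}
x_i(u)x_k(v)&=f(u,v)\,x_k(v)x_i(u)+g(v,u)\,x_k(u)x_i(v),\label{col}\\
y_i(u)y_k(v)&=f(v,u)\,y_k(v)y_i(u)+g(u,v)\,y_k(u)y_i(v)\label{row}
\end{align}
for all $i,k\in\{1,2\}$. By \eqref{RTT}, two entries of one column of $T(u)$ form a column pair, and two
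entries of one row form a row pair. The substitution $c\to-c$ exchanges the two notions. Two constants
form a pair of either kind, since $f(u,v)+g(v,u)=1$. Two constant linear combinations of the members of a
pair form a pair of the same kind. Finally, the case $i=k$ shows that each member of a pair is a
commuting family.

The minors \eqref{Mk} have the following well-known properties (see \cite[section~2]{Skl92},
\cite[chapter~1]{Mol07}, or appendix~\ref{A-QM}):
\begin{itemize}
\item[(M1)] $M_k(u)=T_{1k}(u)T_{23}(u-c)-T_{13}(u)T_{2k}(u-c)$;
\item[(M2)] $M_k(v)$ commutes with $T_{ij}(u)$ for $i\in\{1,2\}$ and $j\in\{k,3\}$;
\item[(M3)] $(M_1,M_2)$ is a row pair.
\end{itemize}

\subsection{Bethe vectors}

The pseudovacuum is a vector $\vac$ such that $T_{ii}(u)\vac=\lambda_i(u)\vac$ and $T_{ij}(u)\vac=0$ for
$i>j$. Let $\#\bu=a$ and $\#\bv=b$. The Bethe vector of \cite{BelPRS13}, normalized as in \cite{LiaS18}, is
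\begin{equation}\label{BV}
\mathbb{B}_{a,b}(\bu;\bv)=\sum_{n\ge0}\;\sum_{\#\bu_\so=\#\bv_\so=n}
\frac{K_n(\bv_\so|\bu_\so)f(\bu_\so,\bu_\st)f(\bv_\st,\bv_\so)}
{\lambda_2(\bv_\st)\lambda_2(\bu)g(\bv,\bu)}\,
T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)\vac,
\end{equation}
where $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ and $\bv\Rightarrow\{\bv_\so,\bv_\st\}$.

Here $K_n$ is the domain wall partition function (DWPF) of the six-vertex model \cite{Kor82}. To
define it, let $R$ act on copies of $\mathbf{C}^2$ with basis $|1\rangle,|2\rangle$, and set
\begin{equation}\label{L}
L(v)=R_{01}(v,w_1)\cdots R_{0n}(v,w_n).
\end{equation}
This is a $2\times2$ matrix in the space $0$, and it obeys \eqref{RTT} by the Yang--Baxter equation. Then
\begin{equation}\label{K}
K_n(\bv|\bw)=\langle2|^{\otimes n}L_{12}(\bv)|1\rangle^{\otimes n},\qquad \#\bv=\#\bw=n.
\end{equation}
In \cite{LiaS18} this function is written in Izergin's form \cite{Ize87},
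\[
K_n(\bv|\bw)=\frac{f(\bv,\bw)}{g(\bv,\bw)}\prod_{j<k}g(v_j,v_k)g(w_k,w_j)\;
\det_n\left(\frac{g(v_j,w_k)^2}{f(v_j,w_k)}\right).
\]
We will only need \eqref{K}.

\section{Special models\label{S-SM}}

The theorem concerns the models in which
\begin{equation}\label{vac}
\lambda_1(u)=\lambda(u),\qquad \lambda_2(u)=\kappa,\qquad \lambda_3(u)=1,\qquad T_{23}(u)\vac=\beta\vac.
\end{equation}
The function $\lambda(u)$ is arbitrary, and $\kappa$, $\beta$ are nonzero constants. Such models arise from
monodromy matrices $T^0(u)$ with these vacuum eigenvalues and $T^0_{23}(u)\vac=0$, for example from the
$SU(3)$ Heisenberg chain. For $\kappa\ne1$ it suffices to conjugate $T^0(u)$ by
$\mathbf{I}+\frac{\beta}{1-\kappa}E_{23}$, where $E_{23}$ is a matrix unit. This is the minimal twist of
\cite{LiaS18}, and it leaves the transfer matrix $\tr T(u)$ unchanged.

For these models the Bethe equations are
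\begin{align}
\lambda(u_j)&=\kappa\,\frac{f(u_j,\bu_j)}{f(\bu_j,u_j)}\,f(\bv,u_j),&& j=1,\dots,a,\label{BE1}\\
\kappa f(v_k,\bu)&=\frac{f(v_k,\bv_k)}{f(\bv_k,v_k)},&& k=1,\dots,b.\label{BE2}
\end{align}
When we impose one of them, it is understood that the functions $f$ in it are finite and that its
denominator is nonzero. A Bethe vector is {\it semi-on-shell} if \eqref{BE1} holds, and {\it on-shell} if
\eqref{BE2} holds as well. The basic result of NABA \cite{KulR83,BelPRS13} is that an on-shell vector
satisfies
\begin{equation}\label{eig}
\tr T(z)\,\mathbb{B}_{a,b}(\bu;\bv)=
\bigl(\lambda(z)f(\bu,z)+\kappa f(z,\bu)f(\bv,z)+f(z,\bv)\bigr)\mathbb{B}_{a,b}(\bu;\bv).
\end{equation}

\section{Main results\label{S-MR}}

For a set $\bu$ of $a$ distinct numbers, define
\begin{multline}\label{Psi}
\Psi(\bu)=\sum_{\bu\Rightarrow\{\bu_\so,\bu_\st,\bu_\sth\}}
(-\kappa)^{\#\bu_\st}\beta^{\#\bu_\sth}\,
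\lambda(\bu_\so)f(\bu_\st,\bu_\so)f(\bu_\sth,\bu_\so)f(\bu_\st,\bu_\sth)\\
\times T_{13}(\bu_\so)T_{13}(\bu_\st)T_{12}(\bu_\sth)\vac.
\end{multline}
The next three statements are Propositions~4.1, 4.2 and Corollary~4.1 of \cite{LiaS18}.

\begin{prop}\label{P-BV}
Assume \eqref{vac}, and let $a,b\ge0$ be arbitrary. If $\bu$ and $\bv$ satisfy \eqref{BE1}, then
\begin{equation}\label{res1}
\kappa^{a+b}g(\bv,\bu)\,\mathbb{B}_{a,b}(\bu;\bv)=\beta^{b-a}\,\Psi(\bu).
\end{equation}
\end{prop}

\begin{prop}\label{P-Bg}
The operators $B^g(u)$ commute with one another. Under the assumption \eqref{vac}, and with no Bethe
equations imposed,
\begin{equation}\label{res2}
B^g(\bu)\vac=\beta^{a}\,\Psi(\bu).
\end{equation}
\end{prop}

Eliminating $\Psi(\bu)$ gives the theorem.

\begin{cor}\label{C-main}
If \eqref{vac} and \eqref{BE1} hold, then
\begin{equation}\label{res3}
B^g(\bu)\vac=\beta^{2a-b}\kappa^{a+b}g(\bv,\bu)\,\mathbb{B}_{a,b}(\bu;\bv).
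\end{equation}
If \eqref{BE2} also holds, then $B^g(\bu)\vac$ satisfies the eigenvalue equation \eqref{eig}.
\end{cor}

The corollary applies to every set $\bu$ with $u_j-u_k\ne0,\pm c$ for $j\ne k$, because \eqref{BE1} can
then be solved for $\bv$. Indeed, if $\bv$ is the list of roots of a polynomial $Q$, then
$f(\bv,u)=Q(u-c)/Q(u)$. The $2a$ points $u_j$, $u_j-c$ are distinct, so interpolation gives a polynomial
with $Q(u_j)=1$ and with any prescribed values $Q(u_j-c)$. Repeated roots are harmless (see
section~\ref{S-P1}). Thus $B^g(\bu)\vac$ is a multiple of a semi-on-shell Bethe vector for all such $\bu$.

\section{Binomial formula\label{S-BF}}

The following is the two-site formula of Izergin and Korepin \cite{IzeK84} (see also
\cite[section~5.1]{Sla20}). It is usually stated for vectors. We need it for operators, so we include
a proof.

\begin{prop}\label{P-bin}
Let $(x_1,x_2)$ be a column pair and $(y_1,y_2)$ a row pair, with $[x_i(u),y_k(v)]=0$ for all $i,k$.
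Put $S(u)=x_1(u)y_1(u)+x_2(u)y_2(u)$. Then
\begin{equation}\label{bin}
S(u_1)\cdots S(u_a)=\sum_{\bu\Rightarrow\{\bu_\so,\bu_\st\}}
f(\bu_\st,\bu_\so)\,x_1(\bu_\so)x_2(\bu_\st)\,y_2(\bu_\st)y_1(\bu_\so).
\end{equation}
In particular, the operators $S(u)$ commute, since the rhs is symmetric in $\bu$.
\end{prop}

{\sl Proof.} We start from the two textbook relations of the algebraic Bethe ansatz:
\begin{align}
x_2(z)x_1(\bu)&=f(z,\bu)\,x_1(\bu)x_2(z)
+\sum_j g(u_j,z)f(u_j,\bu_j)\,x_1(z)x_1(\bu_j)x_2(u_j),\label{xx}\\
y_1(z)y_2(\bu)&=f(\bu,z)\,y_2(\bu)y_1(z)
+\sum_j g(z,u_j)f(\bu_j,u_j)\,y_2(z)y_2(\bu_j)y_1(u_j).\label{yy}
\end{align}
Relation \eqref{xx} follows by induction over $\#\bu$. In $x_2(z)x_1(w)x_1(\bu)$ one applies \eqref{col} to the
first two factors, uses \eqref{xx} in both resulting terms, and collects the coefficient of $x_2(u_j)$ by
means of
\[
f(z,w)g(u_j,z)+g(w,z)g(u_j,w)=g(u_j,z)f(u_j,w).
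\]
Relation \eqref{yy} is the same statement with $c\to-c$ and $1\leftrightarrow2$.

We now prove \eqref{bin} by induction over $a$, the case $a=0$ being trivial. Multiply its rhs by $S(z)$
from the left. Apply \eqref{yy} to $y_1(z)y_2(\bu_\st)$, and \eqref{xx} to $x_2(z)x_1(\bu_\so)$. The first term of
\eqref{yy} adds $z$ to $\bu_\so$ with the factor $f(\bu_\st,z)$. The first term of \eqref{xx} adds $z$ to $\bu_\st$
with the factor $f(z,\bu_\so)$. Together they give the rhs of \eqref{bin} for the set $\{z,\bu\}$.

The remaining terms are labeled by an element $w\in\bu$ and a partition
$\bu\setminus w\Rightarrow\{\bu_\so,\bu_\st\}$. For each such label, both relations produce
\[
f(\bu_\st,\bu_\so)f(\bu_\st,w)f(w,\bu_\so)\;
x_1(z)x_1(\bu_\so)\,x_2(w)x_2(\bu_\st)\;y_2(z)y_2(\bu_\st)\,y_1(w)y_1(\bu_\so).
\]
Its coefficient is $g(z,w)$ from \eqref{yy} and $g(w,z)$ from \eqref{xx}. These add up to zero.\qed

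\section{Proof of proposition~\ref{P-BV}\label{S-P1}}

Insert \eqref{vac} into \eqref{BV}, and rename the two subsets of $\bu$ as $\bw$ and $\bu_\sth$. With $n=\#\bw$,
the lhs of \eqref{res1} becomes
\begin{equation}\label{step1}
\sum_{\bu\Rightarrow\{\bw,\bu_\sth\}}\kappa^n\beta^{b-n}
\Bigl[\sum_{\#\bv_\so=n}K_n(\bv_\so|\bw)f(\bv_\st,\bv_\so)\Bigr]
f(\bw,\bu_\sth)\,T_{13}(\bw)T_{12}(\bu_\sth)\vac.
\end{equation}
By proposition~\ref{P-DW}, the square bracket equals the sum of
$(-1)^{\#\bu_\st}f(\bv,\bu_\so)f(\bu_\so,\bu_\st)$ over the partitions $\bw\Rightarrow\{\bu_\so,\bu_\st\}$. Hence
\eqref{step1} is equal to
\begin{multline}\label{step2}
\beta^{b-a}\sum_{\bu\Rightarrow\{\bu_\so,\bu_\st,\bu_\sth\}}(-\kappa)^{\#\bu_\st}\beta^{\#\bu_\sth}
\Bigl\{\kappa^{\#\bu_\so}f(\bv,\bu_\so)f(\bu_\so,\bu_\st)f(\bu_\so,\bu_\sth)\Bigr\}f(\bu_\st,\bu_\sth)\\
\times T_{13}(\bu_\so)T_{13}(\bu_\st)T_{12}(\bu_\sth)\vac.
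\end{multline}
So far no Bethe equations have been used. The result has no poles at $v_j=v_k$, so it also covers coinciding
$v_k$, for which \eqref{BV} is understood as a limit.

Now multiply the equations \eqref{BE1} over $u_j\in\bu_\so$. The functions $f$ with both arguments in $\bu_\so$
cancel, and we find that the curly bracket equals $\lambda(\bu_\so)f(\bu_\st,\bu_\so)f(\bu_\sth,\bu_\so)$.
Therefore \eqref{step2} is $\beta^{b-a}\Psi(\bu)$.\qed

\section{Proof of proposition~\ref{P-Bg}\label{S-P2}}

By (M2) and (M3), proposition~\ref{P-bin} applies to $x_k=T_{k3}$ and $y_k=M_k$. In this case $S=B^g$.
Thus the operators $B^g(u)$ commute, and
\begin{equation}\label{key}
B^g(\bu)=\sum_{\bu\Rightarrow\{\bu_\so,\bw\}}f(\bw,\bu_\so)\,
T_{13}(\bu_\so)\,T_{23}(\bw)\,M_2(\bw)\,M_1(\bu_\so).
\end{equation}
From (M1) and \eqref{vac} we read off
\begin{equation}\label{Mvac}
M_1(u)\vac=\beta\lambda(u)\vac,\qquad M_2(u)\vac=X(u)\vac,\qquad X(u)=\beta T_{12}(u)-\kappa T_{13}(u).
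\end{equation}
Proposition~\ref{P-bin} with $(x_1,x_2)=(\beta,-\kappa)$ and $(y_1,y_2)=(T_{12},T_{13})$ shows that the $X(u)$
commute and that
\begin{equation}\label{X}
X(\bw)=\sum_{\bw\Rightarrow\{\bu_\st,\bu_\sth\}}(-\kappa)^{\#\bu_\st}\beta^{\#\bu_\sth}
f(\bu_\st,\bu_\sth)\,T_{13}(\bu_\st)T_{12}(\bu_\sth).
\end{equation}
By (M2), $M_2(u)$ commutes with $X(v)$ and with $T_{23}(v)$. Letting the minors act on $\vac$ one at a time,
we get $T_{23}(\bw)M_2(\bw)\vac=\beta^{\#\bw}X(\bw)\vac$. Hence \eqref{key} gives
\begin{equation}\label{short}
B^g(\bu)\vac=\beta^a\sum_{\bu\Rightarrow\{\bu_\so,\bw\}}\lambda(\bu_\so)f(\bw,\bu_\so)\,T_{13}(\bu_\so)X(\bw)\vac.
\end{equation}
Substituting \eqref{X} turns the rhs into $\beta^a\Psi(\bu)$.\qed

\section*{Conclusion}

We have derived the theorem of \cite{LiaS18} from the $RTT$-relation by four applications of one binomial
formula. The central step is the operator identity \eqref{key}, which holds for any monodromy matrix.
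The conditions \eqref{vac} enter only afterwards, when they make $\vac$ an eigenvector of $M_1$ and $T_{23}$.
The Bethe vector \eqref{step2} and the vector $B^g(\bu)\vac$ are then the same sum over partitions, up to an overall
factor and the weight of the subset $\bu_\so$. The equations \eqref{BE1} make these weights equal, which
explains why the equations \eqref{BE2} play no role in \eqref{res3}. Like \cite{LiaS18}, we have not treated
general twists or $\mathfrak{gl}_N$ with $N>3$.

\appendix

\section{Summation formula for DWPF\label{A-DW}}

The identity below was obtained in \cite[appendix~A]{LiaS18}, by comparing residues for $b\ge n$ and by a
separate determinant argument for $b<n$. We get both cases together by evaluating a partial domain wall
partition function \cite{FodW12} first by rows and then by columns. These two readings of a rectangular
lattice are standard; see, for example, \cite{BelPS23}.

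\begin{prop}\label{P-DW}
Let $\#\bv=b$ and $\#\bw=n$ be arbitrary. Then
\begin{equation}\label{ident}
\sum_{\substack{\bv\Rightarrow\{\bv_\so,\bv_\st\}\\ \#\bv_\so=n}}K_n(\bv_\so|\bw)f(\bv_\st,\bv_\so)
=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}(-1)^{\#\bw_\st}f(\bv,\bw_\so)f(\bw_\so,\bw_\st),
\end{equation}
where the lhs is zero for $b<n$.
\end{prop}

{\sl Proof.} Take $b+n$ copies of $\mathbf{C}^2$, labeled $1',\dots,b',1,\dots,n$. Put
$\langle s|=\langle1|+\langle2|$ and
\begin{equation}
Z=\Bigl(\langle s|^{\otimes b}\otimes\langle2|^{\otimes n}\Bigr)
\prod_{j=1}^b\prod_{k=1}^nR_{j'k}(v_j,w_k)\,
\Bigl(|2\rangle^{\otimes b}\otimes|1\rangle^{\otimes n}\Bigr),
\end{equation}
with indices increasing from left to right. The two product signs can be interchanged, because
$R$-matrices acting in disjoint pairs of spaces commute.

The factors with a fixed $j$ form the matrix $L(v_j)$ of \eqref{L}, so that
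\[
Z=\langle2|^{\otimes n}\prod_{j=1}^b\bigl(L_{12}(v_j)+L_{22}(v_j)\bigr)|1\rangle^{\otimes n}.
\]
Apply \eqref{bin} with $(x_1,x_2)=(L_{12},L_{22})$ and $y_1=y_2=1$. The operator $L_{22}(v)$ fixes
$|1\rangle^{\otimes n}$, and each $L_{12}(v)$ raises the number of factors $|2\rangle$ by one. Only the terms
with $\#\bv_\so=n$ survive, and by \eqref{K} they give the lhs of \eqref{ident}.

The factors with a fixed $k$ form the matrix $N(w_k)$, where $N(w)=R_{1'0}(v_1,w)\cdots R_{b'0}(v_b,w)$. Hence
\[
Z=\langle s|^{\otimes b}N_{21}(w_1)\cdots N_{21}(w_n)|2\rangle^{\otimes b}.
\]
The matrix $N(w)$ has the form \eqref{L} with $c\to-c$, so its columns are row pairs. We may therefore apply
\eqref{bin} with $(x_1,x_2)=(-1,1)$ and $(y_1,y_2)=(N_{11},N_{11}+N_{21})$, for which $S=N_{21}$. After
exchanging the names of the two subsets we obtain
\[
Z=\sum_{\bw\Rightarrow\{\bw_\so,\bw_\st\}}(-1)^{\#\bw_\st}f(\bw_\so,\bw_\st)\,
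\langle s|^{\otimes b}\,y_2(\bw_\so)\,y_1(\bw_\st)\,|2\rangle^{\otimes b}.
\]
The operator $y_1(w)=N_{11}(w)$ fixes $|2\rangle^{\otimes b}$. The covector $\langle s|^{\otimes(b+1)}$ is invariant
under permutations, so $N(w)$ multiplies it by $f(\bv,w)$. Since $y_2(w)=\langle s|_0N(w)|1\rangle_0$, this gives
$\langle s|^{\otimes b}y_2(w)=f(\bv,w)\langle s|^{\otimes b}$. The last matrix element is thus $f(\bv,\bw_\so)$, and
$Z$ equals the rhs of \eqref{ident}.\qed

\section{Properties of quantum minors\label{A-QM}}

We check (M1)--(M3) by the usual fusion argument \cite{Mol07}. For $k,l\in\{1,2,3\}$ put
\begin{equation}\label{m}
\begin{aligned}
m_{kl}(v)&=T_{1k}(v-c)T_{2l}(v)-T_{2k}(v-c)T_{1l}(v)\\
&=T_{1k}(v)T_{2l}(v-c)-T_{1l}(v)T_{2k}(v-c).
\end{aligned}
\end{equation}
The second equality is \eqref{RTT} for $[T_{2k}(v-c),T_{1l}(v)]$. As $M_k=m_{k3}$, it proves (M1). It also
shows that $m_{kl}=-m_{lk}$.

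Using the $RTT$-relation twice, we have
\begin{equation}\label{RTTT}
\mathcal{R}\,T_0(u)T_1(v-c)T_2(v)=T_1(v-c)T_2(v)T_0(u)\,\mathcal{R},\qquad
\mathcal{R}=R_{02}(u,v)R_{01}(u,v-c).
\end{equation}
Multiply this from the left by $\omega=\langle i,1,2|-\langle i,2,1|$, where $i\in\{1,2\}$. On each side, the
covector standing to the left of $\mathcal{R}$ is antisymmetric in the spaces $1$ and $2$; on the rhs this is the
antisymmetry of $m_{kl}$. On such covectors $\mathcal{R}$ acts as
$\mathbf{I}+g(u,v-c)(\mathbf{P}_{01}+\mathbf{P}_{02})$, because
$\mathbf{P}_{02}\mathbf{P}_{01}=\mathbf{P}_{12}\mathbf{P}_{02}$ and $g(u,v)\bigl(1-g(u,v-c)\bigr)=g(u,v-c)$.
Moreover, $\omega(\mathbf{P}_{01}+\mathbf{P}_{02})=\omega$. Pairing with $|j,k,3\rangle$ we find
\begin{equation}\label{TM}
f(u,v-c)\,T_{ij}(u)M_k(v)=M_k(v)T_{ij}(u)+g(u,v-c)\bigl(m_{j3}(v)T_{ik}(u)+m_{kj}(v)T_{i3}(u)\bigr).
\end{equation}
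For $j=k$ or $j=3$ the rhs equals $f(u,v-c)M_k(v)T_{ij}(u)$. This proves (M2).

Finally, let $j\in\{1,2\}$ and replace $u$ by $u-c$ in \eqref{TM}. Multiply from the right by $T_{23}(u)$ for
$i=1$ and by $T_{13}(u)$ for $i=2$, and subtract the two equations. By (M2) and $m_{33}=0$, the result is
\[
f(u,v)M_j(u)M_k(v)=M_k(v)M_j(u)+g(u,v)M_j(v)M_k(u).
\]
This is \eqref{row} for the product $M_k(v)M_j(u)$, which proves (M3).\qed

\end{document}
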